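\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{dem}{\noindent{\bf Proof. }}{\hspace*{\fill}$\Box$\bigskip}
\numberwithin{equation}{section}

\title{Entropy of mapping classes on representation varieties
and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

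\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
Un hom\'eomorphisme pseudo-Anosov $\phi$ d'une surface \`a bord agit sur la
vari\'et\'e des repr\'esentations du groupe fondamental dans $\GL_n(\CC)$. Nous
majorons l'entropie alg\'ebrique de cette action par $C\Vol(\phi)n^2+O(n)$, o\`u
$\Vol(\phi)$ est le volume hyperbolique de la suspension et $C$ une constante
absolue. Nous construisons des exemples o\`u elle est d'ordre $n^2$. Lorsque le
rang tend vers l'infini avant le temps, la croissance normalis\'ee des degr\'es
est comprise, pour tout $\phi$, entre $\Vol(\phi)/6\pi$ et $C\Vol(\phi)$.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
A pseudo-Anosov mapping class $\phi$ of a surface with boundary acts on the
variety of representations of the fundamental group in $\GL_n(\CC)$. The first
dynamical degree of this action is known to be the dilatation of $\phi$, for every
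$n\geq2$. We study the largest dynamical degree, whose logarithm $h_n(\phi)$ is
the algebraic entropy. We prove that $h_n(\phi)\leq C\Vol(\phi)n^2+O(n)$, where
$\Vol(\phi)$ is the hyperbolic volume of the mapping torus and $C$ is an absolute
constant. We construct pseudo-Anosov classes for which $h_n(\phi)$ has order
exactly $n^2$. For every pseudo-Anosov class, if the rank tends to infinity before
the time does, the growth rate of the degrees divided by $n^2$ lies between
$\Vol(\phi)/6\pi$ and $C\Vol(\phi)$. The lower bound extends to all automorphisms
of free groups, with $L^2$-torsion in place of volume.
\end{abstract}

\bigskip\noindent{\bf AMS classification:} 14M35, 37F80, 57K20, 57K32.

\bigskip\centerline{\bf Key words}
\smallskip\noindent
Representation variety, dynamical degree, pseudo-Anosov map, hyperbolic volume,
$L^2$-torsion, B\'ezout inequality, Schubert calculus.

\setcounter{section}{-1}
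\section{Introduction}

The entropy of mapping classes acting on $\SL_2$-character varieties was computed
for the four-holed sphere and the one-holed torus by Iwasaki and Uehara [1] and by
Cantat and Loray [2]; see also [3]. It is the logarithm of the dilatation
$\lambda$. For other surfaces and higher ranks, Hadari [4] proved that the first
dynamical degree is still $\lambda$. The entropy, however, is governed by the
largest dynamical degree. In rank $n$, these results place it between quantities
of order $n\log\lambda$ and $n^2\log\lambda$, and we know of no sharper estimate.

We show that the order $n^2$ is attained, and that the coefficient of $n^2$ is
bounded by a universal multiple of the volume of the mapping torus. This volume is
at most a multiple of $\log\lambda$ on a given surface [5], and it can be much
smaller. We also bound the degrees of every pseudo-Anosov class from below by its
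volume. That last bound is proved only when the rank tends to infinity first. Its
analogue in fixed rank remains open and is stated at the end as a conjecture.

\section{Degrees on representation varieties}

\subsection{Definition of the degree.}\label{deg}

Let $A\subset\CC^N$ be locally closed. Its degree is the sum of the degrees of the
irreducible components of $\overline A$. We have $\deg(A\times\CC)=\deg A$, and the
following inequalities hold [6]:
\begin{align}
\deg(A\cap B)&\leq\deg A\cdot\deg B,\label{bez}\\
\deg\overline{\ell(A)}&\leq\deg A\qquad\text{for every affine map }\ell.\label{proj}
\end{align}
In particular, a section of $A$ by an affine subspace has at most $\deg A$ isolated
points.

\subsection{Definition of $\delta_n(\phi)$ and of $h_n(\phi)$.}

Let $F$ be the free group on $x_1,\ldots,x_r$, with $r\geq2$. We write
$M_n=M_n(\CC)$ and $\GL_n=\GL_n(\CC)$, and identify $\Hom(F,\GL_n)$ with $\GL_n^r$.
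An automorphism $\phi$ of $F$ acts on this variety by $\phi_n(\rho)=\rho\circ\phi$.
Put
$$
\Gamma_n(\phi)=\{(\rho,\phi_n(\rho))\}\subset M_n^{2r},\qquad
\delta_n(\phi)=\deg\Gamma_n(\phi).
$$
The graph of a composite is a projection of the intersection of two cylinders over
graphs. So (\ref{bez}) and (\ref{proj}) give
\begin{equation}\label{submult}
\delta_n(\phi\psi)\leq\delta_n(\phi)\,\delta_n(\psi),\qquad
\delta_n(\phi^{-1})=\delta_n(\phi).
\end{equation}
Hence the {\em algebraic entropy}
$$
h_n(\phi)=\lim_{t\to\infty}\frac1t\log\delta_n(\phi^t)
$$
exists, does not depend on the basis of $F$, and is at most $\log\delta_n(\phi)$.

\subsection{Dynamical degrees and the character variety.}

This subsection only interprets $h_n$ and is not used in the proofs. Let $D=rn^2$,
and let $d_0,\ldots,d_D$ be the multidegrees of $\phi_n$ as a birational map of
$\mathbb P^D$. Then $\max_kd_k\leq\delta_n(\phi)\leq\sum_k\binom Dkd_k$. Therefore
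$h_n(\phi)$ is the logarithm of the largest dynamical degree of $\phi_n$, in the
sense of [7].

The induced map on the character variety $\GL_n^r/\!/\GL_n$ has the same largest
dynamical degree. Indeed, the general fibres of the quotient map are orbits. The
graph $\{(g\rho g^{-1},g\rho'g^{-1})\}$ of an equivariant map between two orbits
has degree at most $4^D$. So the relative dynamical degrees equal $1$, and the
product formula of [8] applies.

\subsection{Definition of $\underline h(\phi)$ and of $\overline h(\phi)$.}

Exchanging the two limits gives the large rank entropies
$$
\underline h(\phi)=\liminf_{t\to\infty}\,\liminf_{n\to\infty}
\frac{\log\delta_n(\phi^t)}{tn^2},\qquad
\overline h(\phi)=\limsup_{t\to\infty}\,\limsup_{n\to\infty}
\frac{\log\delta_n(\phi^t)}{tn^2}.
$$

\subsection{Definition of $\Vol(\phi)$.}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and
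negative Euler characteristic. Let $\Mod(\Sigma)$ be the group of isotopy classes
of homeomorphisms that fix $\partial\Sigma$ pointwise. We choose a base point
$o\in\partial\Sigma$, so that $\Mod(\Sigma)$ acts on the free group
$F=\pi_1(\Sigma,o)$. A class $\phi$ is called pseudo-Anosov if it is so on the
interior of $\Sigma$. By Thurston's theorem [9], the interior of its mapping torus
is then a hyperbolic manifold of finite volume. We denote this volume by
$\Vol(\phi)$.

\subsection{Definition of $\Theta(\phi)$.}

Let $G$ be a group. For $A\in M_r(\CC G)$, let $\tau(A)$ be the sum of the
coefficients of $1\in G$ in the diagonal entries of $A$. This trace extends to
matrices over the von Neumann algebra of $G$, and $\tau(1)=r$. The
Fuglede--Kadison determinant is given by
$$
\log{\det}_GA=\lim_{\varepsilon\to0^+}\tfrac12\,\tau\log(A^*A+\varepsilon).
$$
For an automorphism $\phi$ of $F$, let
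$G_\phi=\langle F,s\mid sxs^{-1}=\phi(x),\ x\in F\rangle$. Let
$J_\phi=(\partial\phi(x_i)/\partial x_j)\in M_r(\ZZ F)$ be the matrix of Fox
derivatives, and put
$$
\Theta(\phi)=\log{\det}_{G_\phi}(s-J_\phi).
$$
The group $G_\phi$ is $L^2$-acyclic, and its $L^2$-torsion is $-\Theta(\phi)$
([10], \S7.4). On passing to a subgroup of finite index, $L^2$-torsion is
multiplied by the index ([10], Theorem 3.96). Thus
\begin{equation}\label{mult}
\Theta(\phi^t)=t\,\Theta(\phi)\qquad(t\geq1).
\end{equation}
If $\phi$ is a pseudo-Anosov class, the theorem of L\"uck and Schick [11] gives
\begin{equation}\label{LS}
\Theta(\phi)=\Vol(\phi)/6\pi.
\end{equation}

\section{The main theorem}

\begin{thm}
There is an absolute constant $C$ for which the following statements hold.
\begin{itemize}
\item[\bf T1.] For every surface $\Sigma$ and every pseudo-Anosov class
$\phi\in\Mod(\Sigma)$, there is a constant $C_\phi$ such that, for all $n,t\geq1$,
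$$
\log\delta_n(\phi^t)\leq C\Vol(\phi)\,tn^2+C_\phi(n^2+tn).
$$
In particular, $h_n(\phi)\leq C\Vol(\phi)\,n^2+C_\phi n$.

\item[\bf T2.] For every automorphism $\phi$ of a free group of rank $r\geq 2$ and
every $t\geq1$,
$$
\liminf_{n\to\infty}\frac{\log\delta_n(\phi^t)}{n^2}\geq t\,\Theta(\phi)-2r.
$$

\item[\bf T3.] For every pseudo-Anosov class $\phi$,
$$
\frac{\Vol(\phi)}{6\pi}\leq\underline h(\phi)\leq\overline h(\phi)\leq C\Vol(\phi).
$$

\item[\bf T4.] Let $\Sigma$ have genus $g\geq1347$ and two boundary components.
There is a pseudo-Anosov class $\phi\in\Mod(\Sigma)$ such that, for all $n$,
$$
h_n(\phi)\geq\lfloor n/3\rfloor^2\log2.
$$
By T1, its entropy has order exactly $n^2$.

\item[\bf T5.] Let $\Sigma$ be the one-holed torus, with $F=\langle x,y\rangle$, and
consider the twists $\alpha:(x,y)\mapsto(x,yx)$ and $\beta:(x,y)\mapsto(xy,y)$. Let
$\phi=\alpha^{p_1}\beta^{q_1}\cdots\alpha^{p_k}\beta^{q_k}$, with $k,p_i,q_i\geq1$,
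and let $\lambda$ be its dilatation. Then, for all $n$,
$$
n\log\lambda\leq h_n(\phi)\leq n\log\lambda+5kn^2.
$$
\end{itemize}
\end{thm}

\section{Plan of the proof}

There are seven steps.
\begin{itemize}
\item[\bf S1.] The commutative case, and proof of T5.

Raising a matrix to the power $p$ costs $O(n^2+n\log|p|)$ in logarithmic degree.
\item[\bf S2.] Presentations with powers.

We bound $\delta_n(\phi)$ by the size of a presentation of $F$ in which a power
counts as a single relation.
\item[\bf S3.] Proof of T1.

The presentation is read from a triangulation of the thick part of the mapping
torus. The short geodesics give the powers.
\item[\bf S4.] The degree and the unitary points.

We bound $\delta_n(\phi)$ from below by the volume of the graph over $\UU(n)^r$.
\item[\bf S5.] Proof of T2 and T3.
\item[\bf S6.] A quadratic map of large topological degree.

It is given by noncommutative polynomials that do not depend on the size of the
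matrices, and its degree is a Schubert number.
\item[\bf S7.] End of the proof.

We turn this map into an automorphism of a free group, and then into a
pseudo-Anosov class.
\end{itemize}

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{The commutative case}

For $n=1$, the map $\phi_1$ is monomial, and all its dynamical degrees are known
([12], [13]). In higher rank, the powers of a single matrix behave in much the same
way, once a fixed cost has been paid for diagonalising it.

\begin{lem}\label{power}
For $p\in\ZZ$, the variety $\{(c,c^p):c\in\GL_n\}\subset M_n^2$ has degree at most
$4^{n^2}(|p|+1)^n$.
\end{lem}

\begin{dem}
Consider the tuples $(c,c',g,\mu,\mu')$ in
$M_n^2\times\GL_n\times(\CC^*)^n\times(\CC^*)^n$ such that
$$
cg=g\diag(\mu),\qquad c'g=g\diag(\mu'),\qquad\mu_i'=\mu_i^p\quad(1\leq i\leq n).
$$
There are $2n^2$ quadratic equations and $n$ equations of degree at most $|p|+1$.
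By (\ref{bez}), this locally closed set has degree at most $4^{n^2}(|p|+1)^n$. Its
projection to $(c,c')$ consists of the pairs $(c,c^p)$ with $c$ invertible and
diagonalisable. These are dense, so (\ref{proj}) applies.
\end{dem}

\noindent{\bf Proof of T5.}
The graph $\Gamma_n(\alpha^p)$ is a linear image of
$\{(x,y,z,w):z=x^p,\ w=yz\}$. Hence $\delta_n(\alpha^p)\leq8^{n^2}(p+1)^n$, and the
same holds for $\beta^p$. By (\ref{submult}),
$$
h_n(\phi)\leq6kn^2\log2+n\sum_{i=1}^k\log\bigl((p_i+1)(q_i+1)\bigr).
$$
The dilatation $\lambda$ is the spectral radius of $\phi$ on $H_1(\Sigma)$. The
matrices of the $\alpha^{p_i}\beta^{q_i}$ are positive, with the entry $1+p_iq_i$ in
the same diagonal position. Thus
$$
\lambda\geq\prod_i(1+p_iq_i)\geq2^{-k}\prod_i(p_i+1)(q_i+1).
$$
Since $7\log2<5$, the upper bound follows.

Let $e_t$ be the exponent sum of $x$ in $\phi^t(x)$. By the Perron--Frobenius
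theorem, $e_t^{1/t}\to\lambda$. Cut $\Gamma_n(\phi^t)$ by the affine conditions that
$\rho(x)$ be diagonal and that $\rho(y)=\rho(\phi^t(x))=1$. The section has exactly
$e_t^n$ points. So $\delta_n(\phi^t)\geq e_t^n$, which gives the lower bound.
\hspace*{\fill}$\Box$

\section{Presentations with powers}

A {\em presentation with powers} is a finite presentation, on generators
$z_1,\ldots,z_k$, with two kinds of relations: ordinary relators, and {\em power
relations} $z_i=z_j^p$ with $i\neq j$. Its {\em length} is the total length of the
ordinary relators only. The idea of not charging for abelian subgroups when
comparing presentations with volume is due to Delzant and Potyagailo [14].

\begin{prop}\label{pres}
Suppose that $F$ has a presentation with powers, of length $\ell$, whose power
relations have exponents $p_1,\ldots,p_u$. Suppose that each $x_i$ and each
$\phi(x_i)$ is represented by a generator. Then
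$$
\log\delta_n(\phi)\leq(\ell+2u)\,n^2\log2+n\sum_{j=1}^u\log(|p_j|+1).
$$
\end{prop}

\begin{dem}
Take one invertible matrix for each generator. For each ordinary relator
$z_{i_1}^{\epsilon_1}\cdots z_{i_l}^{\epsilon_l}$, take further matrices
$y_1,\ldots,y_{l-1}$ and put $y_0=y_l=1$. Impose $y_j=y_{j-1}z_{i_j}$ if
$\epsilon_j=1$, and $y_jz_{i_j}=y_{j-1}$ if $\epsilon_j=-1$. This makes $\ell n^2$
equations of degree at most $2$ in all. Impose also the power relations.

The solution set is a copy of $\Hom(F,\GL_n)$. By (\ref{bez}) and
Lemma~\ref{power}, its degree is at most $2^{\ell n^2}\prod_j4^{n^2}(|p_j|+1)^n$.
The graph $\Gamma_n(\phi)$ is its image under a linear map.
\end{dem}

\section{Proof of T1}

In this section, the constants implied by $O(\cdot)$ depend on $\phi$, but not on
$t$ or $n$.

\subsection{The triangulation.}

Let $M$ be the compact mapping torus of a representative of $\phi$. We use the
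theorem of J{\o}rgensen and Thurston, of which [15] gives a detailed proof. There is
an absolute constant $K_0$, and a possibly empty link $L$ in the interior of $M$,
such that the exterior $X$ of $L$ in $M$ has a triangulation $\mathcal T$ with
$$
m\leq K_0\Vol(\phi)
$$
tetrahedra. We call {\em tubes} the solid tori removed from $M$ to obtain $X$.

After an isotopy, the fibre $\Sigma\subset M$ is transverse to $L$ and meets the
tubes in finitely many meridian discs. We may also assume that $\Sigma\cap X$ is a
subcomplex of a subdivision $\mathcal T'$ of $\mathcal T$, with $o$ as a vertex. No
bound on the size of $\mathcal T'$ is needed.

\begin{prop}\label{slab}
For every $t\geq1$, the group $F$ has a presentation with powers, of length at most
$22mt+O(1)$, in which each $x_i$ and each $\phi^t(x_i)$ is represented by a
generator. It has at most $2mt$ power relations with exponents $O(1)$, and one more
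with exponent $O(t)$.
\end{prop}

\begin{dem}
The infinite cyclic cover of $M$ is $\Sigma\times\RR$. Put
$\Sigma_j=\Sigma\times\{j\}$ and $S_t=\Sigma\times[0,t]$, so that $\pi_1(S_t)=F$.
Let $X_t$ be the part of $S_t$ lying over $X$. We orient $\RR$ so that the deck
transformation $T$ from $\Sigma_0$ to $\Sigma_1$ induces $\phi$, base points being
joined along $\{o\}\times\RR$.

\medskip\noindent
$\bullet$ {\em The group $\pi_1(X_t)$.} Lift $\mathcal T$ to the cover. Only $O(1)$
tetrahedra meet $\Sigma_0\cup\Sigma_t$. Subdivide these according to $\mathcal T'$,
and leave the other cells as they are. Then $X_t$ is a connected subcomplex. Each
tetrahedron of $\mathcal T$ has at most $t$ lifts inside $S_t$. So $X_t$ has at most
$4mt+O(1)$ two-dimensional cells. All are triangles, apart from $O(1)$ cells of
perimeter $O(1)$.

Let $\zeta$ be the boundary circle of $\Sigma$ through $o$. Choose a simple edge path
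$\gamma$ from $(o,0)$ to $(o,t)$ in the annulus $\zeta\times[0,t]$, and extend it to
a spanning tree of $X_t$. We obtain a presentation of $\pi_1(X_t)$ of length at most
$12mt+O(1)$.

\medskip\noindent
$\bullet$ {\em Filling the tubes.} We recover $S_t$ from $X_t$ by gluing in solid
cylinders and solid tori, and we apply van Kampen's theorem.

The cylinders have their ends in $\Sigma_0\cup\Sigma_t$, so there are $O(1)$ of
them. Each adds one relator, the boundary of an end disc, which has length $O(1)$.

Each solid torus projects homeomorphically onto a tube, and each tube has at most
$t$ such lifts. Consider a tube whose boundary has $f$ triangles, and hence $f/2$
vertices. Take a spanning tree of this boundary torus, and a spanning tree of the
dual graph disjoint from it. The two remaining edges determine two edge loops $a,b$
at a common vertex. They generate the fundamental group of the torus and have length
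at most $f$. In the tube, $a=c^p$ and $b=c^q$, where $c$ is the core. The integers
$p,q$ do not depend on $t$.

For each lift of the tube, we add three generators $a',b',c$, two relators
expressing $a'$ and $b'$ as the lifted loops, and the power relations $a'=c^p$ and
$b'=c^q$. There are at most $m$ tubes, and the sum of their numbers $f$ is at most
$4m$. So we add at most $10mt+O(1)$ to the length, and at most $2mt$ power
relations.

\medskip\noindent
$\bullet$ {\em The two bases.} Represent each $x_i$ by a fixed edge loop in the part
of $\Sigma_0$ over $X$. Its image under $T^t$ is an edge loop of length $O(1)$ in
$\Sigma_t$. Joined to the base point along $\gamma$, this image represents
$\zeta^e\phi^t(x_i)\zeta^{-e}$, where $e$ is the winding number of $\gamma$ around
the annulus. The path $\gamma$ has $O(t)$ edges, which fall into $O(1)$ orbits of
$T$, and $T$ acts on the annulus by translation. Thus $e=O(t)$.

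It remains to add generators for $x_i$, $\zeta$, $\zeta^e$ and $\phi^t(x_i)$. This
takes ordinary relators of total length $O(1)$ and one power relation of exponent
$e$.
\end{dem}

\subsection{The estimate.}

Propositions~\ref{pres} and~\ref{slab} give
$$
\log\delta_n(\phi^t)\leq26\,mt\,n^2\log2+O(n^2+tn).
$$
This is T1, with $C=26K_0\log2$.

\section{The degree and the unitary points}

For $\rho\in\UU(n)^r$, let $J_\phi(\rho)$ be the endomorphism of $M_n^r$ obtained by
applying the representation $\Ad\circ\rho$ to the entries of $J_\phi$. Adjoints are
taken for the norm $\|A\|^2=\tr AA^*$. The symbol $\EE$ denotes the mean over $\rho$
for Haar measure. Comparing the volume of a graph with its degree is a method of
Gromov [16]. Here we need it with a loss that is only exponential in the dimension.

\begin{prop}\label{crofton}
For every $r$, every sufficiently large $n$ and every automorphism $\phi$ of $F$,
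$$
\log\delta_n(\phi)\geq
\tfrac12\,\EE\log\det\bigl(1+J_\phi(\rho)^*J_\phi(\rho)\bigr)-\tfrac32\,rn^2.
$$
\end{prop}

\begin{dem}
Put $D=rn^2$, $\Gamma=\Gamma_n(\phi)$ and $\Gamma^u=\Gamma\cap\UU(n)^{2r}$. Then
$\Gamma^u$ is the graph of $\phi_n$ over $\UU(n)^r$. It is a compact manifold of
real dimension $D$, and it lies on the sphere of radius $R=\sqrt{2rn}$ in
$M_n^{2r}$.

\medskip\noindent
$\bullet$ For $w\in F$, the product rule gives
$$
d\rho(w)\,\rho(w)^{-1}=\sum_j(\Ad\circ\rho)\Bigl(\frac{\partial w}{\partial x_j}\Bigr)
\bigl(d\rho(x_j)\,\rho(x_j)^{-1}\bigr).
$$
So the differential of $\phi_n$ on $\UU(n)^r$, in the right trivialisation, has
complexification $J_\phi(\rho)$. Therefore
\begin{equation}\label{graphvol}
\vol\Gamma^u=(\vol\UU(n))^r\;
\EE\det\bigl(1+J_\phi(\rho)^*J_\phi(\rho)\bigr)^{1/2}.
\end{equation}

\medskip\noindent
$\bullet$ Let $\Lambda$ be a uniformly random real linear subspace of codimension
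$D$ in $M_n^{2r}$. It is almost surely transverse to $\Gamma^u$. By the spherical
Crofton formula [17], the mean number of points of $\Gamma^u\cap\Lambda$ is
$2\vol\Gamma^u/\vol S_R^D$, where $S_R^D$ is the $D$-sphere of radius $R$.

We bound this number of points. Let $\widehat\Gamma=\{(z,z^{-1}):z\in\Gamma\}$,
inverses being taken coordinatewise. It is cut out of $\Gamma\times M_n^{2r}$ by
$2D$ quadrics, so $\deg\widehat\Gamma\leq4^D\delta_n(\phi)$. On unitary tuples,
$z^*=z^{-1}$. The $D$ real linear forms defining $\Lambda$ therefore agree on
$\Gamma^u$ with complex linear forms in $(z,z^{-1})$. At a point of $\Gamma^u$, the
tangent space of $\widehat\Gamma$ is the complexification of that of $\Gamma^u$.
Hence each transverse point of $\Gamma^u\cap\Lambda$ is an isolated point of a
complex linear section of $\widehat\Gamma$. By \ref{deg}, there are at most
$4^D\delta_n(\phi)$ such points. Thus
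\begin{equation}\label{croft}
\vol\Gamma^u\leq4^D\delta_n(\phi)\vol S_R^D.
\end{equation}

\medskip\noindent
$\bullet$ By Appendix A, $4^D\vol S_R^D\leq e^{3D/2}(\vol\UU(n))^r$ for large $n$.
The proposition follows from (\ref{graphvol}), (\ref{croft}) and Jensen's
inequality.
\end{dem}

\section{Proof of T2 and T3}

\begin{lem}\label{limit}
For every automorphism $\phi$ of $F$,
$$
\lim_{n\to\infty}\frac1{n^2}\,\EE\log\det\bigl(1+J_\phi(\rho)^*J_\phi(\rho)\bigr)
=\tau\log(1+J_\phi^*J_\phi).
$$
\end{lem}

\begin{dem}
For $w\in F$, the trace of $\Ad\rho(w)$ on $M_n$ is $|\tr\rho(w)|^2$. If $w\neq1$,
then $\frac1n\tr\rho(w)$ tends to $0$ in probability, by Voiculescu's theorem on
independent Haar unitaries [18]. As this quantity is bounded,
$n^{-2}\,\EE|\tr\rho(w)|^2\to0$. Consequently, for every polynomial $f$,
$$
\frac1{n^2}\,\EE\tr f\bigl(J_\phi(\rho)^*J_\phi(\rho)\bigr)
\longrightarrow\tau f(J_\phi^*J_\phi).
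$$
The norms of $J_\phi$ and of all the $J_\phi(\rho)$ are at most the total length of
the words $\phi(x_i)$. So we may approximate $\log(1+x)$ uniformly by polynomials on
one interval containing all the spectra.
\end{dem}

\begin{lem}\label{ineq}
We have $\ \frac12\,\tau\log(1+J_\phi^*J_\phi)\geq\Theta(\phi)-\frac r2\log2$.
\end{lem}

\begin{dem}
The left side has the same value over $F$ as over $G_\phi$. Since $s$ is unitary,
$$
(s-J_\phi)^*(s-J_\phi)+(s+J_\phi)^*(s+J_\phi)=2(1+J_\phi^*J_\phi).
$$
Hence $(s-J_\phi)^*(s-J_\phi)+\varepsilon\leq(2+\varepsilon)(1+J_\phi^*J_\phi)$. The
logarithm is operator monotone. We apply $\frac12\tau\log$ and let $\varepsilon$
tend to $0$.
\end{dem}

Apply Proposition~\ref{crofton} and these two lemmas to $\phi^t$. Together with
(\ref{mult}), they give
$$
\liminf_{n\to\infty}\frac{\log\delta_n(\phi^t)}{n^2}
\geq t\,\Theta(\phi)-\frac r2\log2-\frac{3r}2\geq t\,\Theta(\phi)-2r.
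$$
This is T2. The lower bound in T3 follows from T2 and (\ref{LS}). The upper bound
follows from T1.

\section{A quadratic map of large topological degree}

\subsection{A Schubert problem.}

Let $a\geq1$. Let $N_a$ be the number of subspaces of dimension $2a$ in $\CC^{14a}$
that meet each of $24$ general subspaces of dimension $12a$ in dimension at least
$a$. The estimate below uses a standard way of producing large
Littlewood--Richardson coefficients; compare [19].

\begin{lem}\label{schubert}
The number $N_a$ is finite and at least $2^{a^2}$.
\end{lem}

\begin{dem}
Each condition defines the Schubert variety of the square partition $(a^a)$, in a
Grassmannian of dimension $24a^2$. By Kleiman's transversality theorem [20], $N_a$
is their intersection number. Let $V$ be the simple $\GL_{2a}$-module of highest
weight $(a^a,0^a)$. The intersection number is the multiplicity of $\det^{12a}$ in
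$V^{\otimes24}$ ([21], \S9.4). Write
$V^{\otimes12}=\bigoplus_\nu V_\nu^{\oplus c_\nu}$. Since
$V^*\simeq V\otimes\det^{-a}$, we get $N_a=\sum_\nu c_\nu^2$.

The Cauchy--Schwarz inequality and Cauchy's formula give
$$
(\dim V)^{24}\leq N_a\sum_{|\nu|=12a^2}(\dim V_\nu)^2
=N_a\dim\mathrm{Sym}^{12a^2}(\CC^{2a}\otimes\CC^{2a}).
$$
The last dimension is at most $\binom{16a^2}{4a^2}\leq4^{4a^2}(4/3)^{12a^2}$. By
Weyl's formula,
$$
\dim V=\prod_{1\leq i\leq a<j\leq2a}\frac{a+j-i}{j-i}\geq(3/2)^{a^2}.
$$
Hence $N_a\geq(3^{36}/2^{56})^{a^2}$. Finally $3^{12}>2^{19}$, so $3^{36}>2^{57}$.
\end{dem}

\subsection{Definition of $P$.}

Take a matrix $Z$ of size $12a\times2a$. For $1\leq i\leq24$, take matrices
$B_i$, $K_i$, $L_i$ of sizes $2a\times12a$, $a\times a$, $a\times2a$. Define
$$
P:\bigl(Z,(B_i,K_i,L_i)_i\bigr)\longmapsto(A_i,B_i)_i,\qquad
A_i=\begin{pmatrix}L_i\\K_iL_i\end{pmatrix}-B_iZ.
$$
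Cut all these matrices into blocks of size $a\times a$. The source has
$24+24\cdot27=672$ blocks, and the target has $24\cdot28=672$. So $P$ is a self-map
of $M_a^{672}$. Its components $P_1,\ldots,P_{672}$ are noncommutative polynomials
that do not depend on $a$. They have integer coefficients and no constant term.

\begin{lem}\label{topdeg}
The map $P:M_a^{672}\to M_a^{672}$ is dominant, of topological degree $N_a$.
\end{lem}

\begin{dem}
View $f_i=(A_i\ \,B_i)$ as a linear map $\CC^{14a}\to\CC^{2a}$. Let $\mathcal I$ be
the variety of tuples $(E,f_1,\ldots,f_{24})$ in which $E\subset\CC^{14a}$ has
dimension $2a$ and each $f_i|_E$ has rank at most $a$. It is a fibre bundle over the
Grassmannian with irreducible fibre, so it is irreducible. The rank condition means
that $\dim(E\cap\ker f_i)\geq a$. Hence the projection of $\mathcal I$ to the space
of all $(f_i)$ has $N_a$ points in its general fibre.

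The map $P$ factors through $\mathcal I$, by taking for $E$ the column space of
$\binom1Z$. In that basis, $f_i|_E$ has matrix $A_i+B_iZ=\binom{L_i}{K_iL_i}$. This
identifies the open set where all the $L_i$ have rank $a$ with a nonempty open subset
of $\mathcal I$. So the source of $P$ maps birationally to $\mathcal I$.
\end{dem}

\section{End of the proof}

\subsection{An automorphism of a free group.}

We replace $P$ by the invertible map $(X,Y)\mapsto(P(X)+\varepsilon Y,X)$, as one
does for H\'enon maps of small Jacobian [22]. We then express sums and products by
elementary $3\times3$ matrices, as in [23].

Let $F'$ be the free group of rank $1347$ on the letters $\xi_i,\eta_i$
($1\leq i\leq672$), $\sigma_1$, $\sigma_2$ and $\kappa$. To each expression $f$ built
from variables $X_i$ by sums, negatives and products, we attach a word $W_f$ in the
$\xi_i$, $\sigma_1$ and $\sigma_2$:
$$
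W_{X_i}=\xi_i,\quad W_{f+f'}=W_fW_{f'},\quad W_{-f}=W_f^{-1},\quad
W_{ff'}=[\sigma_1W_f\sigma_1^{-1},\,\sigma_2W_{f'}\sigma_2^{-1}].
$$
Here $[g,g']=gg'g^{-1}g'^{-1}$. Fix an expression for each $P_i$. Let $\psi$ fix
$\sigma_1,\sigma_2,\kappa$, and put
$$
\psi(\xi_i)=W_{P_i}\,\kappa\eta_i\kappa^{-1},\qquad\psi(\eta_i)=\xi_i.
$$
The image of $\psi$ contains every generator, so $\psi$ is an automorphism of $F'$.

\begin{prop}\label{henon}
Let $n\geq3$ and $a=\lfloor n/3\rfloor$. Then $\delta_n(\psi^t)\geq N_a^t$ for all
$t\geq1$.
\end{prop}

\begin{dem}
We work in $\GL_{3a}\subset\GL_n$, with blocks of size $a$. Let $e_{ij}(X)$ be the
elementary matrix with block $X$ in position $(i,j)$. For $X,Y\in M_a^{672}$ and
$\varepsilon\neq0$, define a representation $\rho_\varepsilon(X,Y)$ by
$$
\xi_i\mapsto e_{12}(X_i),\qquad\eta_i\mapsto e_{12}(Y_i),\qquad
\kappa\mapsto\diag(\varepsilon,1,1).
$$
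It sends $\sigma_1$ and $\sigma_2$ to the block permutation matrices of $(2\,3)$ and
$(1\,3)$. These conjugate $e_{12}(X)$ to $e_{13}(X)$ and $e_{32}(X)$ respectively.
Moreover $[e_{13}(X),e_{32}(X')]=e_{12}(XX')$. By induction on $f$, the word $W_f$
is sent to $e_{12}(f(X))$. Therefore
$$
\psi_n\bigl(\rho_\varepsilon(X,Y)\bigr)=\rho_\varepsilon\bigl(H_\varepsilon(X,Y)\bigr),
\qquad H_\varepsilon(X,Y)=(P(X)+\varepsilon Y,\,X).
$$

Fix $t$, and let $Q_\varepsilon(X)$ be the first component of
$H_\varepsilon^t(X,0)$. It is polynomial in $(X,\varepsilon)$, and $Q_0$ is the
$t$-th iterate of $P$. By Lemma~\ref{topdeg}, for general $X^\circ$ the equation
$Q_0(X)=X^\circ$ has $N_a^t$ solutions, and the differential of $Q_0$ is invertible
at each of them. By the implicit function theorem, $Q_\varepsilon(X)=X^\circ$ has at
least $N_a^t$ isolated solutions when $\varepsilon\neq0$ is small.

Fix such an $\varepsilon$. On a point $(\rho,\rho')$ of $\Gamma_n(\psi^t)$, impose
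that $\rho=\rho_\varepsilon(X,0)$ for some $X$, and that
$\rho'(\xi_i)=e_{12}(X_i^\circ)$ for all $i$. These conditions are affine, and the
resulting section is isomorphic to $Q_\varepsilon^{-1}(X^\circ)$. We conclude by
\ref{deg}.
\end{dem}

\subsection{Proof of T4.}

Let $g\geq1347$. Enlarge $F'$ to rank $g$ by adding generators fixed by $\psi$.
Proposition~\ref{henon} remains true, since we may send them to $1$.

Identify $F'$ with the fundamental group of a handlebody of genus $g$. Let $\Sigma'$
be its boundary minus an open disc. Every automorphism of $F'$ is induced by a
homeomorphism of the handlebody that fixes this disc [24]. So some class
$\phi'\in\Mod(\Sigma')$ induces $\psi$ on the quotient $F'$ of $\pi_1(\Sigma',o)$.
Let $\Sigma$ be $\Sigma'$ minus a second open disc. By Appendix B, $\phi'$ is the
image of a pseudo-Anosov class $\phi\in\Mod(\Sigma)$.

The group $F=\pi_1(\Sigma,o)$ has a basis $a_1,b_1,\ldots,a_g,b_g,c$ in which the
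$a_i$ map to the basis of $F'$, while the $b_i$ and $c$ map to $1$. The class $\phi$
induces $\psi$ on $F'$. So the section of $\Gamma_n(\phi^t)$ by the affine conditions
$\rho(b_i)=\rho(c)=1$ projects linearly onto $\Gamma_n(\psi^t)$. By (\ref{bez}),
(\ref{proj}), Proposition~\ref{henon} and Lemma~\ref{schubert},
$$
\delta_n(\phi^t)\geq\delta_n(\psi^t)\geq2^{\,t\lfloor n/3\rfloor^2}.
$$
This proves T4, and with it the theorem.

\bigskip\noindent{\bf Remarks:}
\begin{enumerate}
\item On the one-holed torus, the general relative $\SL_n$-character variety has
dimension $n(n-1)$. For $n=2$, the entropy found in [2] is half this dimension times
$\log\lambda$. By T5, that formula fails for every $n\geq4$: if
$\phi=\alpha^p\beta^q$ and $pq$ is large, then
$h_n(\phi)<\frac12n(n-1)\log\lambda$.

\item We have not tried to reduce the genus in T4.
\end{enumerate}

\bigskip\noindent{\bf BACK TO $h_n(\phi)$}

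\bigskip\noindent
Since $h_n(\phi)\leq\frac1t\log\delta_n(\phi^t)$ for every $t$, we have
$\limsup_nh_n(\phi)/n^2\leq\overline h(\phi)$. We cannot prove an inequality in the
other direction. Lemma~\ref{limit} requires $n$ to be large compared with the words
$\phi^t(x_i)$, whereas $h_n$ concerns arbitrarily large $t$ for one value of $n$. The
proof of T4 avoids this difficulty because topological degrees are multiplicative, but
it applies only to special classes.

We conjecture that the two limits can be exchanged up to a constant factor. That is,
there should be an absolute constant $c>0$ such that every pseudo-Anosov class
satisfies
$$
\liminf_{n\to\infty}\frac{h_n(\phi)}{n^2}\geq c\Vol(\phi).
$$

\newpage
\appendix
\centerline{\bf\Large APPENDIX}

\section{Two volumes}

For the norm $\|A\|^2=\tr AA^*$, we have
$$
\vol\UU(n)=\frac{(2\pi)^{n(n+1)/2}}{1!\,2!\cdots(n-1)!},\qquad
\vol S_R^D=\frac{2\pi^{(D+1)/2}R^D}{\Gamma\bigl((D+1)/2\bigr)},
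$$
where $\Gamma$ is Euler's function. Fix $r$, and take $D=rn^2$ and $R^2=2rn$.
Stirling's formula gives, as $n\to\infty$,
$$
r\log\vol\UU(n)=\frac D2\log\frac{2\pi e^{3/2}}n+o(D),\qquad
\log\vol S_R^D=\frac D2\log\frac{4\pi e}n+o(D).
$$
The terms in $\log n$ cancel, and
$$
\frac1D\log\frac{4^D\vol S_R^D}{(\vol\UU(n))^r}\longrightarrow
\frac52\log2-\frac14<\frac32.
$$

\section{Pseudo-Anosov lifts}

We include the following standard argument for completeness.

\begin{lem}
Let $\Sigma'$ have genus at least $2$ and one boundary component, and let $\Sigma$
be $\Sigma'$ minus an open disc. Every fibre of the surjection
$\Mod(\Sigma)\to\Mod(\Sigma')$ contains a pseudo-Anosov class.
\end{lem}

\begin{dem}
The curve graph of $\Sigma$ is Gromov hyperbolic, and the classes acting on it
loxodromically are exactly the pseudo-Anosov ones [25]. We write $\theta^+$ and
$\theta^-$ for the attracting and repelling boundary points of such a class
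$\theta$.

Let $f\in\Mod(\Sigma)$, and suppose that $f(\theta^+)\neq\theta^-$. Fix a vertex $v$.
As $k\to\infty$, the vertices $\theta^kfv$ and $(\theta^kf)^{-1}v$ converge to the
distinct points $\theta^+$ and $f^{-1}(\theta^-)$. Their Gromov product at $v$ stays
bounded, while their distance to $v$ tends to infinity. Hence $\theta^kf$ is
loxodromic for large $k$.

It therefore suffices to find such a $\theta$ in the kernel $\mathcal K$. By Kra's
theorem [26], pushing the disc along a filling loop gives a pseudo-Anosov class
$\theta\in\mathcal K$. Suppose that $f(\theta^+)=\theta^-$. The group $\Mod(\Sigma)$
has no finite orbit on the boundary, so some conjugate $\theta_1\in\mathcal K$ of
$\theta$ does not fix $\theta^-$. For large $j$, both fixed points of
$\theta_2=\theta^j\theta_1\theta^{-j}$ are close to $\theta^+$. Then $f(\theta_2^+)$
is close to $\theta^-$, and so differs from $\theta_2^-$. We use $\theta_2$ in place
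of $\theta$.
\end{dem}

\bigskip
\centerline{\bf\Large REFERENCES}
\bigskip

{\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[1] K. Iwasaki, T. Uehara, \emph{An ergodic study of Painlev\'e VI}, Math. Ann.
{\bf 338} (2007).

[2] S. Cantat, F. Loray, \emph{Dynamics on character varieties and Malgrange
irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier {\bf 59} (2009).

[3] S. Cantat, \emph{Bers and H\'enon, Painlev\'e and Schr\"odinger}, Duke Math. J.
{\bf 149} (2009).

[4] A. Hadari, \emph{Algebraic entropy and the action of mapping class groups on
character varieties}, Adv. Math. {\bf 226} (2011).

[5] S. Kojima, G. McShane, \emph{Normalized entropy versus volume for
pseudo-Anosovs}, Geom. Topol. {\bf 22} (2018).

[6] J. Heintz, \emph{Definability and fast quantifier elimination in algebraically
closed fields}, Theoret. Comput. Sci. {\bf 24} (1983).

[7] T.-C. Dinh, N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique
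d'une application rationnelle}, Ann. of Math. {\bf 161} (2005).

[8] T.-C. Dinh, V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for
semi-conjugate meromorphic maps}, Comment. Math. Helv. {\bf 86} (2011).

[9] W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: surface groups and
3-manifolds which fiber over the circle}, arXiv:math/9801045.

[10] W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and
$K$-theory}, Springer, 2002.

[11] W. L\"uck, T. Schick, \emph{$L^2$-torsion of hyperbolic manifolds of finite
volume}, Geom. Funct. Anal. {\bf 9} (1999).

[12] C. Favre, E. Wulcan, \emph{Degree growth of monomial maps and McMullen's
polytope algebra}, Indiana Univ. Math. J. {\bf 61} (2012).

[13] J.-L. Lin, \emph{Pulling back cohomology classes and dynamical degrees of
monomial maps}, Bull. Soc. Math. France {\bf 140} (2012).

[14] T. Delzant, L. Potyagailo, \emph{Volumes of discrete groups and topological
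complexity of homology spheres}, Math. Ann. {\bf 332} (2005).

[15] T. Kobayashi, Y. Rieck, \emph{A linear bound on the tetrahedral number of
manifolds of bounded volume (after J{\o}rgensen and Thurston)}, Contemp. Math.
{\bf 560} (2011).

[16] M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. {\bf 49}
(2003).

[17] R. Howard, \emph{The kinematic formula in Riemannian homogeneous spaces}, Mem.
Amer. Math. Soc. {\bf 106} (1993).

[18] D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent.
Math. {\bf 104} (1991).

[19] I. Pak, G. Panova, D. Yeliussizov, \emph{On the largest Kronecker and
Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A {\bf 165} (2019).

[20] S. Kleiman, \emph{The transversality of a general translate}, Compositio Math.
{\bf 28} (1974).

[21] W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

[22] J. Hubbard, R. Oberste-Vorth, \emph{H\'enon mappings in the complex domain II:
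projective and inductive limits of polynomials}, in Real and complex dynamical
systems, Kluwer, 1995.

[23] M. Ben-Or, R. Cleve, \emph{Computing algebraic formulas using a constant number
of registers}, SIAM J. Comput. {\bf 21} (1992).

[24] H. B. Griffiths, \emph{Automorphisms of a 3-dimensional handlebody}, Abh. Math.
Sem. Univ. Hamburg {\bf 26} (1964).

[25] H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity},
Invent. Math. {\bf 138} (1999).

[26] I. Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann
surfaces}, Acta Math. {\bf 146} (1981).

}
\end{document}
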